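\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\title{Singularity Confinement and Spectral Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A birational mapping in $p$ dimensions with $p-1$ algebraic first integrals is known to have the singularity confinement property. We show that the first integrals can be replaced by the data conserved by a Lax pair. If these data determine a generic point up to countably many choices, then the mapping has the confinement property at all its movable singularities. The same holds if they determine the point up to curves, with one exception of Riccati type, which does occur. The mapping may have any order and may be non-autonomous. The Lax pair may be isospectral, differential, difference, $q$-difference or elliptic, of any size, and reducible or not. Confinement is obtained for singularities of every codimension, with a uniform bound on the number of steps.
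\end{abstract}

\section{INTRODUCTION}

For differential equations, solvability through a linear problem controls the singularities of the solutions. Miwa and Malgrange proved that the equations of isomonodromic deformation have the Painlev\'e property \cite{Miwa,Mal}. Singularity confinement was proposed as the discrete counterpart of that property \cite{GRP}, because the known mappings integrable by spectral methods were found to confine. That this must always be so has remained an expectation supported by examples \cite{RGWMK,GRWM}. It cannot be deduced from slow degree growth, since linearisable mappings, and their couplings to discrete Painlev\'e equations, may have unconfined singularities \cite{WGR}.

A general implication from integrability to confinement was obtained by Lafortune and Goriely \cite{LG}. They proved that if a birational mapping of $\C^p$ has $p-1$ independent algebraic first integrals, then its singularities are generically globally confined, periodic or ubiquitous. Their hypothesis leaves out most higher-order mappings with a Lax pair, which have fewer integrals, and also the discrete Painlev\'e equations. Non-autonomous systems and other notions of integrability are listed as open problems at the end of their paper.

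Much is known about particular classes. Isospectral mappings have been identified with translations on Jacobians \cite{vMM,MV}. Schlesinger transformations and their difference analogues have been identified with isomorphisms between moduli spaces of linear equations, by Inaba, Iwasaki and Saito \cite{IIS}, by Arinkin and Borodin \cite{AB}, and in great generality by Rains \cite{Rains}. These works, which are the closest to ours, start from a class of linear equations and obtain the mapping from its moduli space. When the mapping is given first, a space of initial conditions is usually built by explicit blow-ups, as in the recent treatment of a family of reductions of the discrete KdV equation \cite{DSW}.

Here we start from an arbitrary mapping with a Lax pair. We define the \emph{defect} $\ell$ as the number of degrees of freedom that are detected neither by the rational first integrals nor by the gauge class of the Lax matrix. The hypothesis of \cite{LG} says that $\ell\le1$ for the trivial Lax pair. Our main result, Theorem~\ref{main}, proves confinement of the movable singularities for every Lax pair with $\ell=0$. It also covers $\ell=1$, unless the mapping is a Riccati extension of a smaller one. Examples show that both restrictions are needed. The Lax matrices need not fill a moduli space, and they may be reducible, resonant or ramified. The conclusion is also stronger than in \cite{LG}: it applies to every point of a Zariski open set, and not only to generic points of singular hypersurfaces.

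We take from the works above the idea of viewing a time step as a modification of a vector bundle. The additional step is to carry out the modifications for all times over one open set of the phase space, and to prove that the resulting bundles form a bounded family. Confinement then follows from the Noetherian property.

Section 2 contains examples and definitions. The bundles are constructed in Section 3, the main theorems are proved in Section 4, and applications are given in Section 5.

\section{FORMULATION OF THE PROBLEM}

Throughout, $f$ is a birational self-map of a smooth irreducible complex variety $X$ of dimension $p$, for instance $\C^p$. We put $K=\C(X)$ and $\sigma h=h\circ f$. A non-autonomous equation takes this form when $n$, $q^n$, or a point moving on an elliptic curve is treated as a coordinate. An iterate $f^n$ is \emph{regular} at $x$ if it is defined at $x$, with value in $X$ and nonzero Jacobian. Hypersurfaces are irreducible, and $f^n$ is regular \emph{along} a hypersurface if it is regular at its general point.

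\subsection{Simple examples}

A differential Lax pair consists of two systems $\Psi'=A\Psi$ and $\Psi_{n+1}=B\Psi_n$, where the prime denotes $d/d\lambda$. They are compatible if
\begin{equation}\label{lax2}
\sigma(A)B=B'+BA.
\end{equation}
The existence of such a pair implies nothing by itself. For any $f$ and any invertible matrix $G(x,\lambda)$, the matrices $A=G'G^{-1}$ and $B=\sigma(G)G^{-1}$ satisfy \eqref{lax2}. This pair is fake \cite{BH}, because a gauge transformation removes $x$ from $A$.

Next consider
\begin{equation}\label{ex1}
f(x,y)=\Big(x+1,\ \frac yx-1\Big),
\end{equation}
which satisfies \eqref{lax2} with
\[
A=\begin{pmatrix}1-\frac x\lambda&\frac y\lambda+\frac1{\lambda-1}\\0&0\end{pmatrix},
\qquad
B=\begin{pmatrix}\frac1\lambda&-\frac{y}{x\lambda}\\0&1\end{pmatrix}.
\]
This pair is not fake. The exponents at $\lambda=0$ determine $x$ modulo $\Z$. For $x\notin\Z$, a rational gauge transformation from $A(x,y)$ to $A(x,\tilde y)$ is upper triangular with constant diagonal $(a,b)$, and its remaining entry $g$ satisfies
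\[
g'+\Big(\frac x\lambda-1\Big)g=\frac{b\tilde y-ay}{\lambda}+\frac{b-a}{\lambda-1}.
\]
A pole of $g$ would give a multiple pole on the left, and a nonzero polynomial $g$ would not give a left side vanishing at infinity. Hence $g=0$ and $\tilde y=y$. Nevertheless the line $x=0$ is sent to $y=\infty$ and stays there, while all its preimages are regular. This singularity is not confined, but its position depends only on an exponent of $A$. It is the analogue of a fixed singularity of a differential equation.

Finally, keep the same $A$ and $B$ for the mapping
\begin{equation}\label{ex2}
f(x,y,z)=\Big(x+1,\ \frac yx-1,\ yz\Big).
\end{equation}
The Lax pair does not detect $z$. The preimages of the plane $y=0$ are the surfaces $y=P_j(x)$, where $P_0=0$ and $P_{j+1}(x)=x(P_j(x+1)+1)$. Since $\deg P_j=j$, they are distinct, and $f^{-j}$ is regular along $y=0$ for all $j>0$. Every forward iterate contracts the plane to a curve in $z=0$. This singularity is not confined either.

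\subsection{Preliminaries}

We use the classification of \cite{LG}.

\begin{definition}
A hypersurface $D\subset X$ is \textbf{periodic} if some $f^n$, $n\neq0$, is regular along $D$ and maps it to itself. It is \textbf{globally confined} if $f^n$ is regular along $D$ for all large $|n|$, and \textbf{ubiquitous} if this holds for only finitely many $n$. Otherwise it is \textbf{unconfined}. The mapping has the \textbf{confinement property} if no hypersurface is unconfined.
\end{definition}

Let $\Gamma$ be a smooth projective complex curve, and let $A$ be an $m\times m$ matrix over $K(\Gamma)$, the function field of $X\times\Gamma$. We consider three types of linear problem, with their gauge transformations:
\[
\begin{array}{cll}
\text{I}&\mu\Psi=A\Psi,&G[A]=GAG^{-1};\\[2pt]
\text{II}&\Psi'=A\Psi,&G[A]=GAG^{-1}+G'G^{-1};\\[2pt]
\text{III}&\Psi\circ\tau=A\Psi,&G[A]=(G\circ\tau)AG^{-1}.
\end{array}
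\]
In type II we differentiate with respect to a fixed nonconstant function $\lambda$ on $\Gamma$. In type III the matrix $A$ is invertible and $\tau$ is an automorphism of $\Gamma$ of infinite order. Thus $\tau$ is $\lambda\mapsto\lambda+1$ or $\lambda\mapsto q\lambda$ on $\mathbb P^1$, or a translation of an elliptic curve.

\begin{definition}
A \textbf{Lax pair} for $f$ consists of $A$ and $B\in\GL_m(K(\Gamma))$ with $\sigma(A)=B[A]$. In type I we also require that $A$ have distinct eigenvalues, and that the poles of $A$ and $B^{\pm1}$ lie in a divisor $S$ of $\Gamma$ defined over the field of rational first integrals (for instance, a constant divisor).
\end{definition}

\begin{definition}
Two points $x,x'\in X$ are \textbf{equivalent} if the rational first integrals take the same values at both, and $A(x')=G[A(x)]$ for some $G\in\GL_m(\C(\Gamma))$. In type I the poles of $G^{\pm1}$ must lie in $S$. The \textbf{defect} is the least $\ell$ such that, after countably many proper subvarieties are removed from $X$, every equivalence class lies in a countable union of subvarieties of dimension at most $\ell$.
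\end{definition}

The equivalence class is conserved by $f$, and $p-\ell$ counts the conserved quantities, rational or transcendental. For \eqref{ex1} we have $\ell=0$, and for \eqref{ex2} we have $\ell\le1$.

We now define the parameters. Extend $\sigma$ to an algebraic closure $\bar K$. The \emph{special points} of $\Gamma(\bar K)$ are:
\begin{itemize}
\item in type I, the points of $S$;
\item in type II, the points where the system has no fundamental matrix of formal Laurent series;
\item in type III, the fixed points of $\tau$.
\end{itemize}
In type III, the infinite orbit of a point $s$ is \emph{singular} if, for large $j$, the product $(A\circ\tau^j)\cdots(A\circ\tau^{-j})$ fails to be regular and invertible at $s$. There are finitely many special points and singular orbits, and they are gauge invariant.

Let $t$ be a local coordinate at a special point $s$ of type II or III. We take $t=\lambda-\lambda(s)$ if $s$ is not a constant point. We use the formal classification of linear systems (see \cite[Ch.~3]{PS1}, \cite[Chs.~6, 12]{PS2} and \cite{Pr}). It states that, with $t=u^r$ for a suitable $r$, the system is equivalent over $\bar K((u))$ to a direct sum of tensor products of a unipotent system defined over $\C$ with a scalar equation. In the differential, difference and $q$-difference cases the scalar equation is, respectively,
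\begin{align*}
t\,dy/dt&=(c_0+c_1u^{-1}+\dots+c_ju^{-j})\,y,\\
y(\lambda+1)&=c\,u^j(1+c_1u+\dots+c_ru^r)\,y(\lambda),\\
y(q\lambda)&=c\,u^j\,y(\lambda).
\end{align*}
The coefficients are unique up to permuting the summands, with the following exceptions. The exponents $c_0$ in the first line and $c_r$ in the second are defined modulo $\frac1r\Z$, and $c$ in the third line is defined modulo powers of $q^{1/r}$.

The \emph{local data} consist of generators of the field of rational first integrals, the special points, one point of each singular orbit, and the coefficients just listed. Since $\sigma(A)$ is gauge equivalent to $A$, there is $e\ge1$ such that each local datum $\rho$ satisfies
\begin{equation}\label{clock}
\sigma^e\rho=\rho+\text{constant},
\end{equation}
where $+$ is the group law of $\C$, $\C^*$ or the elliptic curve. (The special points are simply fixed by $\sigma^e$.) The local data thus play the role of the constants and of the independent variable.

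Let $k\subset\bar K$ be the algebraic closure of the field generated over $\C$ by the local data, and put $K_0=K\cap k$. The field $k$ is stable under $\sigma$ and under $\mathrm{Gal}(\bar K/K)$. It is therefore algebraic over $K_0$, and $K':=kK=K\otimes_{K_0}k$.

\begin{definition}
The elements of $K_0$ are the \textbf{parameters}. A hypersurface is \textbf{fixed} if a nonzero parameter vanishes on it, and \textbf{movable} otherwise. The Lax pair is \textbf{autonomous} if $\sigma$ has finite order on $K_0$.
\end{definition}

Pairs of type I are autonomous, since $K_0$ is then finite over the field of first integrals.

Let $F\subset F'$ be $\sigma$-stable fields. A \emph{model} of $F'$ over $F$ is a smooth $F$-variety $Y$ with function field $F'$. We identify $Y$ with the set of its local rings, at closed and non-closed points. Then each $\sigma^nY$ is also a model. The local ring of a point $y$ belongs to $\sigma^nY$ exactly when $f^n$ is a local isomorphism from $Y$ to $Y$ at $y$. We call $Y$ \emph{confining} if finitely many of the $\sigma^nY$ cover $\bigcup_{n\in\Z}\sigma^nY$. (For the relation between such finiteness conditions and regularisation, see \cite{CC}.)

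\begin{lemma}\label{cover}
Let $Y$ be a confining model. Then:
\begin{itemize}
\item[(a)] every nonempty open subset of $Y$ is confining;
\item[(b)] for some $N$, $Y\subset\bigcup_{i=1}^N\sigma^iY$ and $Y\subset\bigcup_{i=1}^N\sigma^{-i}Y$;
\item[(c)] there is a model $V$ with $\sigma V=V$.
\end{itemize}
\end{lemma}

\begin{proof}
Two models that share a local ring share a neighbourhood of it. The $\sigma^nY$ therefore glue to a scheme $\mathcal V=\bigcup_{|n|\le M}\sigma^nY$ of finite type, on which $\sigma$ acts. Its open subsets are quasi-compact, which gives (a). Applying $\sigma^{\pm(M+1)}$ to the inclusions $\sigma^{\mp(M+1)}Y\subset\mathcal V$ gives (b), with $N=2M+1$. The set of points at which $\mathcal V$ is not separated is $\sigma$-stable and misses the dense open set $\bigcap_{|n|\le M}\sigma^nY$. Removing its closure gives (c).
\end{proof}

\section{The linear problem}

In this section we work over $k$. Let $\cM$ be the space $K'(\Gamma)^m$ with the operator $\delta=A$, $\delta=d/d\lambda-A$ or $\delta=A^{-1}\tau$, according to the type. We call such objects \emph{modules}. Their isomorphisms are the gauge transformations. A \emph{symmetry} is an element $\gamma$ of the group of automorphisms of $K'$ generated by $\sigma$ and $\mathrm{Gal}(K'/K)$. It preserves $k$, and $\gamma\cM\simeq\cM$. In type I this isomorphism is regular and invertible outside $S$.

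In types II and III, two modules over $F((t))$ have a finite-dimensional space of morphisms. For a field extension $F'/F$,
\begin{equation}\label{bc}
\Hom\big(\cN\otimes F'((t)),\,\cN'\otimes F'((t))\big)=\Hom(\cN,\cN')\otimes_FF',
\end{equation}
as one sees by expanding coefficients in a basis of $F'$ over $F$. In particular, modules that become isomorphic over $F'((t))$ are already isomorphic.

\begin{lemma}\label{formal}
At each special point $s$ there are a module $\cN_s$ over $k((t))$, a finitely generated $k$-algebra $R\subset K'$, and an isomorphism
\[
G_s:\cN_s\otimes K'((t))\longrightarrow\cM\otimes K'((t))
\]
whose matrix lies in $\GL_m(R((t)))$.
\end{lemma}

\begin{proof}
In type I the characteristic polynomial $\chi$ of $A$ is $\sigma$-invariant, so it has coefficients in $k(\Gamma)$. It has no multiple roots. Take $\cN_s=k((t))[\mu]/(\chi)$, with $\delta=\mu$. A cyclic vector of $A$ gives a matrix $G_s$ with rational entries. It suffices to let $R$ contain their coefficients, and the inverses of the leading coefficients of their denominators and of $\det G_s$.

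Now consider types II and III. By the definition of $k$, the module $\cM\otimes\bar K((u))$ is defined over $k((u))$. Regarded as a module over $\bar K((t))$, it has $\cM\otimes\bar K((t))$ as a direct summand. By \eqref{bc}, its endomorphism algebra comes from a finite-dimensional algebra over the algebraically closed field $k$. Every idempotent is therefore conjugate to one defined over $k$. This gives $\cN_s$, and \eqref{bc} gives an isomorphism $G$ over $K'((t))$.

It remains to control the coefficients of $G$. Let $A_0$ be the matrix of $\cN_s$, so that $A=G[A_0]$. Write $G=G_0H$, where $G_0$ is a truncation of $G$ and $H\equiv I \bmod t^\nu$. Choose $R$ such that $G_0\in\GL_m(R((t)))$ and $A$ has entries in $R((t))$. Then
\[
\varepsilon=G_0^{-1}[A]-A_0=H[A_0]-A_0
\]
has coefficients in $R$. Its order is at least $\nu-\nu_0$, with $\nu_0$ depending only on $A_0$. Moreover $\mathcal LH=\varepsilon H$, where
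\[
\mathcal LH=H'+HA_0-A_0H\qquad\text{or}\qquad\mathcal LH=(H\circ\tau)A_0-A_0H.
\]
The operator $\mathcal L$ is defined over $k$, and there is $\nu_1$ such that
\begin{equation}\label{ind}
\ord\mathcal LZ\le\ord Z+\nu_1\quad\text{for all $Z\ne0$ of large order.}
\end{equation}
Indeed, a cyclic vector reduces this to a scalar operator, with bounded changes of order. A scalar operator sends $t^j$ to $b(j)t^{j+a}$ or $b(q^{\pm j})t^{j+a}$ plus higher terms, where $a$ is fixed and the indicial polynomial $b$ is nonzero. This leading coefficient does not vanish for large $j$.

By applying linear forms, we extend \eqref{ind} to series with coefficients in the $k$-vector space $K'/R$. The image $\bar H$ of $H$ among these series has order at least $\nu$ and satisfies $\mathcal L\bar H=\varepsilon\bar H$. For large $\nu$ this forces $\bar H=0$. Hence $H\in\GL_m(R[[t]])$.
\end{proof}

A $k[[t]]$-lattice in $\cN_s$ is \emph{admissible} if it is stable under $\mathrm{End}\,\cN_s$ (types II and III), or if it is a fractional ideal for the maximal order of the product of fields $\cN_s$ (type I). Such lattices exist. We extend them to $K'[[t]]$ and use the same name. They have the following property, over $k$ and over $K'$:
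\begin{quote}
$(*)$ An automorphism of $\cN_s$ permutes the admissible lattices, and if it preserves one of them, it preserves all.
\end{quote}
In types II and III, every automorphism preserves all of them, by \eqref{bc}. In type I, an automorphism is multiplication by an element of the product of fields, and it preserves a fractional ideal exactly when it is a unit of the maximal order.

A \emph{marking} $\bL$ consists of an admissible lattice $L_s$ at each special point and, in type III, a point of each singular orbit, called its \emph{cut}. It defines a vector bundle $E(\bL)$ on $\Gamma_{K'}$ with generic fibre $\cM$, by prescribing a lattice at every point. At a special point we take $G_sL_s$. At the other points we proceed as follows.
\begin{itemize}
\item In type I we take the standard lattice.
\item In type II we take the lattice spanned by a formal fundamental matrix.
\item In type III, each infinite orbit $\{\tau^js\}$ carries two families of lattices respected by $\delta$. The family $L^-$ is standard for $j\ll0$, and $L^+$ is standard for $j\gg0$. They coincide unless the orbit is singular. In that case we take $L^-$ up to and including the cut, and $L^+$ beyond it.
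\end{itemize}
These prescriptions are Galois invariant, so the bundle is defined over $K'$. Outside the special points and cuts, which all lie in $\Gamma(k)$, the operator $\delta$ is regular, and in type III it is an isomorphism $\tau^*E(\bL)\to E(\bL)$. By $(*)$ and \eqref{bc}, a symmetry transforms $E(\bL)$ into a bundle isomorphic to some $E(\bL')$. Here and below, isomorphisms of bundles commute with $\delta$.

Fix a marking $\bL_0$ and put $E=E(\bL_0)$. Extend $E$ to a bundle $\cE(\bL_0)$ on $\Gamma\times U$, where $U=\operatorname{Spec}R$ is a model of $K'$ over $k$. By Lemma~\ref{formal}, we can take $U$ so small that:
\begin{itemize}
\item[(i)] $\delta$ is regular, and invertible in type III, away from the special points and cuts;
\item[(ii)] $G_s$ identifies the completion of $\cE(\bL_0)$ along $s\times U$ with $L_s\otimes R[[t]]$;
\item[(iii)] in type I, $\ker\chi_1(\delta)$ extends to a subbundle for each monic factor $\chi_1$ of $\chi$ over $k(\Gamma)$.
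\end{itemize}

Every other $E(\bL)$ then extends to a bundle $\cE(\bL)$ \emph{on the same} $\Gamma\times U$. At a special point we substitute the new lattice by means of $G_s$. To move a cut, we transport the lattice from one side of the old cut to the intermediate points by powers of $\delta$, which are invertible over $R((t))$. Properties (i) and (ii) persist. So does (iii), because $G_s$ makes $\ker\chi_1(\delta)$ constant along $s\times U$.

\begin{lemma}\label{indep}
For $x,x'\in U(k)$, the isomorphisms $\cE(\bL)_x\to\cE(\bL)_{x'}$, regarded as matrices over $k(\Gamma)$, do not depend on $\bL$.
\end{lemma}

\begin{proof}
At a special point, such an isomorphism induces an automorphism of $\cN_s$ that preserves $L_s$. By $(*)$ it preserves every admissible lattice. It commutes with $\delta$, so it also respects the lattices obtained by moving the cuts.
\end{proof}

For each $n\in\Z$, choose a marking $\bL_n$ with $E(\bL_n)\simeq\sigma^{-n}E$. Put
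\[
U_n=\sigma^nU,\qquad\cE_n=\sigma^n\cE(\bL_n).
\]
Then $\cE_n$ is a bundle on $\Gamma\times U_n$ whose generic fibre is identified with $E$. The polar divisors of $\delta$ on $\cE_n$ are of the form $s\times U_n$, so their multiplicities can be read from $E$. Hence one effective divisor $\Delta$ on $\Gamma_k$, supported on the special points and cuts of $\bL_0$, bounds the poles of $\delta$ for all $n$. In type III we let it bound those of $\delta^{-1}$ as well.

\begin{lemma}\label{bounded}
There is a divisor $\Theta$ on $\Gamma_k$ such that, for all $n\in\Z$ and $x\in U_n(k)$, the bundle $(\cE_n)_x(\Theta)$ is generated by global sections and has $H^1=0$.
\end{lemma}

\begin{proof}
The bundles $V=(\cE_n)_x$ have the rank and degree of $E$, so it suffices to bound their maximal slope. Let $g$ be the genus of $\Gamma$. Let $F$ be the first term of the Harder--Narasimhan filtration of $V$ after which the slope drops by more than $\deg\Delta+2g$, or $F=V$ if there is none. According to the type, $\delta$ induces a linear map
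\[
F\to(V/F)(\Delta),\qquad F\to(V/F)\otimes\Omega^1(\Delta)\qquad\text{or}\qquad\tau^*F\to(V/F)(\Delta).
\]
This map vanishes by comparison of slopes, so $F$ is $\delta$-stable. The maximal slope of $V$ exceeds the slope of $F$ by at most $m(\deg\Delta+2g)$. It is therefore enough to show that the degree $d$ of a $\delta$-stable subbundle $F\subset V$ lies in a finite set independent of $n$ and $x$.

In type I, $F=\ker\chi_1(\delta)$ for a factor $\chi_1$ of $\chi$. By (iii), $d$ is the degree of the corresponding subbundle of $E$, and there are finitely many of these.

In types II and III, we first show that the completion of $\det F$ at a special point $s$, as a lattice with operator, belongs to a fixed finite set of isomorphism classes. By (ii), the completion of $\cE_n$ along $s\times U_n$ is constant. Its generic fibre is that of $E$. By \eqref{bc} and admissibility, the completion of $V$ is thus isomorphic to the pair $(\cN_s,L_s)$ of $\bL_0$. So $\det F$ gives a saturated stable line in $\bigwedge^jL_s$, where $j$ is the rank of $F$. The module $\bigwedge^j\cN_s$ has finite length, so its rank one submodules fall into finitely many isomorphism classes. Let $\cN$ represent one of them, with generator $v$. The space $\Hom(\cN,\bigwedge^j\cN_s)$ has finite dimension over $k$. Hence the order of the image of $v$ with respect to $\bigwedge^jL_s$ takes finitely many values, which proves the claim.

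In type II, $-d$ is the sum of the residues of the connection on $\det F$ at the special points, and we are done.

In type III, $\delta$ is a rational isomorphism $\tau^*\det F\dashrightarrow\det F$ whose divisor lies between $-m\Delta$ and $m\Delta$. If $\tau$ is translation by a point $a$ of an elliptic curve, the class of $\tau^*\det F\otimes(\det F)^{-1}$ is $\pm da$. This class lies in a finite set and $a$ has infinite order, so $d$ lies in a finite set.

If $\Gamma=\mathbb P^1$, let $v$ generate $\det F$ over the affine line. Then $\delta v=c\,a(\lambda)v$, where $c\in k^*$ and $a$ belongs to a finite set of rational functions. A generator at infinity is $\lambda^dv$, and its multiplier is $(\tau\lambda/\lambda)^dc\,a(\lambda)$.

For $\tau\lambda=q\lambda$, the leading coefficient of the multiplier is an invariant of a rank one lattice. The point $0$ therefore leaves finitely many values for $c$, and the point $\infty$ leaves finitely many for $q^dc$. As $q$ is not a root of unity, $d$ lies in a finite set.

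For $\tau\lambda=\lambda+1$, the first two coefficients of the multiplier at infinity are invariants, because $w(\lambda+1)/w(\lambda)=1+O(\lambda^{-2})$ for a unit $w$. Their ratio is $d$ plus a number determined by $a$. Again $d$ lies in a finite set.
\end{proof}

\section{Confinement in arbitrary dimensions}

We first show that, for any defect, the part of the mapping detected by the Lax pair is confining.

\begin{theorem}\label{factor}
Let $f$ have a Lax pair of defect $\ell$. There is a $\sigma$-stable field $K_1$, algebraically closed in $K$, such that
\[
K_0\subset K_1\subset K,\qquad\trdeg(K/K_1)\le\ell,
\]
and $K_1$ has a confining model over $K_0$.
\end{theorem}

\begin{proof}
\emph{1) A common parameter space.} Let $h=\dim H^0(E(\Theta))$. Consider triples consisting of:
\begin{itemize}
\item a bundle $V$ on $\Gamma_k$, of the rank and degree of $E$, with $V(\Theta)$ globally generated and $H^1(V(\Theta))=0$;
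\item an operator on $V$ of the given type, with poles bounded by $\Delta$;
\item a basis of $H^0(V(\Theta))$.
\end{itemize}
They are classified by a $k$-scheme $Q$ of finite type. This is the standard construction (compare \cite{Si}). The bundle and basis give a point of a Quot scheme. The operator is a homomorphism $V\to V(\Delta)$ or $\tau^*V\to V(\Delta)$, or a homomorphism $J^1V\to V\otimes\Omega^1(\Delta)$ with prescribed symbol, and these are represented by an affine scheme over the Quot scheme. The orbits of $\GL_h$ on $Q$ are the isomorphism classes of pairs $(V,\delta)$, and the stabilisers are their automorphism groups.

Let $T_n\to U_n$ be the principal bundle of bases of $H^0((\cE_n)_x(\Theta))$. By Lemma~\ref{bounded}, we have equivariant morphisms $\psi_n:T_n\to Q$. Since every $\cE_n$ has generic fibre $E$, the $T_n$ have a common function field $\tilde K$, and the $\psi_n$ agree as rational maps. Let $W\subset Q$ be the common closure of their images.

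\emph{2) The fibres.} The \emph{class} of $x\in U_n(k)$ is the set of $x'$ with $(\cE_n)_{x'}\simeq(\cE_n)_x$. A fibre of $\psi_n$ projects onto a class, and the fibres of this projection are copies of the automorphism group. Shrink $U$ so that the automorphism groups for $\cE_0$ have constant dimension $a$, and the nonempty fibres of $\psi_0$ have constant pure dimension. All classes in $U$ then have the same dimension $d$.

By Lemma~\ref{indep}, the classes and automorphism groups for $\cE_n$ are the transforms under $\sigma^n$ of those for $\cE_0$. Hence, \emph{for every $n$}, all nonempty fibres of $\psi_n$ have dimension $d+a=\dim T_n-\dim W$, and so have pure dimension $d+a$. These properties survive further shrinking of $U$.

We have $d\le\ell$. Indeed, take two independent generic points of a component of the geometric generic fibre of $\psi_0$. They give two embeddings of $K$ in a larger field, which agree on $K_0$ and under which the two images of $A$ are gauge equivalent. In type I the gauge transformation is regular and invertible outside $S$. The compositum has transcendence degree at least $d$ over each image of $K$. Spreading out, we obtain a subvariety of $X\times X$ of dimension at least $p+d$, dominating both factors, whose general points are pairs of equivalent points. This gives $d\le\ell$.

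\emph{3) The field $K_1$.} Let $\tilde K_1$ be the algebraic closure of $k(W)$ in $\tilde K$, and put $K_1'=K'\cap\tilde K_1$. A function belongs to $K_1'$ exactly when it takes finitely many values on a general class. A symmetry carries the classes for one marking to those for another, on a dense open set. By Lemma~\ref{indep} it therefore preserves $K_1'$. Thus $K_1=K\cap K_1'$ is $\sigma$-stable and algebraically closed in $K$, and $K_1'=K_1\otimes_{K_0}k$ by Galois descent.

By Rosenlicht's theorem \cite{Ro}, the invariant rational functions on $W$ separate general $\GL_h$-orbits. Their pull-backs lie in $\tilde K^{\GL_h}=K'$, hence in $K_1'$, and they separate general classes. So $\trdeg(K/K_1)\le d\le\ell$. Shrinking $U$ again, we may assume that there is a smooth surjection $U\to Y_k$, where $Y$ is a model of $K_1$ over $K_0$.

\emph{4) Finiteness.} Let $\tilde W$ be the normalisation of $W$ in $\tilde K_1$. Each $\psi_n$ lifts to a dominant equidimensional morphism $T_n\to\tilde W$. Such a morphism to a normal variety is open, by Chevalley's criterion \cite[14.4.4]{EGA}. Let $W_n\subset\tilde W$ be its image.

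For an open dominant morphism $\pi:T\to Z$ of normal varieties, we have
\[
\cO_{Z,\pi(z)}=\cO_{T,z}\cap k(Z).
\]
Indeed, a function that is not regular at $\pi(z)$ has a pole along a divisor through $\pi(z)$. The generic point of that divisor lifts to a generisation of $z$, at which the reciprocal of the function vanishes. So the function is not regular at $z$.

Apply this to $T_n\to\tilde W$ and to the smooth surjection $T_n\to\sigma^nY_k$. We obtain the equality of sets of local rings
\begin{equation}\label{key}
\sigma^nY_k=\{\cO_{\tilde W,w}\cap K_1'\ :\ w\in W_n\}.
\end{equation}
Since $\tilde W$ is Noetherian, finitely many of the open sets $W_n$ cover their union. By \eqref{key}, $Y_k$ is confining. Whether a birational map is a local isomorphism at a point is unaffected by extending the ground field, so $Y$ is confining over $K_0$.
\end{proof}

Call $f$ a \emph{Riccati extension} if $K$ is the function field of a curve of genus zero over a $\sigma$-stable field that strictly contains $K_0$ and is algebraically closed in $K$. In this case $f$ acts by homographies on the fibres of a fibration whose base involves more than the parameters.

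\begin{theorem}\label{main}
Let $f$ be a birational mapping of any dimension with a Lax pair of defect $\ell$. Assume that $\ell=0$, or that $\ell=1$ and $f$ is not a Riccati extension. Then:
\begin{itemize}
\item[(a)] There are a dense Zariski open set $U\subset X$, an integer $N$, and a nonzero parameter $\varphi$ regular on $U$, with the following property. For \textbf{every} $x\in U$ with $\varphi(x)\ne0$, there is $i\in\{1,\dots,N\}$ such that $f^i$ is regular at $x$ and $f^i(x)\in U$.
\item[(b)] Every movable hypersurface is globally confined, periodic or ubiquitous.
\item[(c)] The mapping has a space of initial conditions: it is birationally conjugate to an automorphism of a smooth, not necessarily complete, variety over $K_0$, which acts on $K_0$ by $\sigma$.
\end{itemize}
If the Lax pair is autonomous, one can take $\varphi=1$, and $f$ has the confinement property.
\end{theorem}

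\begin{proof}
We first find a confining model of $K$ over $K_0$. If $K_1=K$, Theorem~\ref{factor} provides one. Otherwise $K$ is the function field of a curve over $K_1$. If $K_1=K_0$, its smooth projective model is $\sigma$-invariant.

In the remaining case the curve has positive genus. After shrinking the confining model $Y$ of $K_1$, we extend the curve to a smooth projective family $\mathcal C\to Y$. Over an open set shared by $\sigma^nY$ and $\sigma^jY$, the families $\sigma^n\mathcal C$ and $\sigma^j\mathcal C$ are birational. If a rational map between them were undefined at a point, the total transform of that point would contain a rational curve \cite[\S VI.1]{Ko}. Their fibres contain none, so the two families are isomorphic there. Hence $\mathcal C$ is confining.

Part (c) now follows from Lemma~\ref{cover}(c). By Lemma~\ref{cover}(a), we can choose a dense open set $U\subset X$, with a morphism to an affine variety with function field $K_0$, whose generic fibre is confining. Take $N$ as in Lemma~\ref{cover}(b). The points of $U$ at which none of $f,\dots,f^N$ is regular with value in $U$ form a closed set. This set misses the generic fibre, so it lies in the zero set of a nonzero parameter $\varphi$. This proves (a).

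For (b), let $\cO$ be the local ring of a movable hypersurface $D$. The iterate $f^n$ is regular along $D$ exactly when $\sigma^{-n}\cO$ is the local ring of a hypersurface of $X$. If the rings $\sigma^{-n}\cO$ are not all distinct, $D$ is periodic. Suppose they are distinct. If none belongs to $U$, only finitely many belong to $X$, and $D$ is ubiquitous. If one belongs to $U$, then by Lemma~\ref{cover}(b) this happens for infinitely many $n$ of each sign. The maps $f^{\pm1}$ are regular along all but finitely many hypersurfaces. So after a sufficiently late return, in either direction, the orbit remains regular, and $D$ is globally confined.

In the autonomous case, a parameter has only finitely many transforms under $\sigma$. Removing from $U$ the zeros and poles of the transforms of $\varphi$ gives (a) with $\varphi=1$. If a nonzero parameter vanishes on $D$, every hypersurface in the orbit of $D$ lies in the zero set of one of its transforms. There are finitely many such hypersurfaces, so $D$ is periodic or ubiquitous.
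\end{proof}

\section{Corollaries and applications}

The first corollary recovers the theorem of \cite{LG} and extends it to all codimensions.

\begin{corollary}
If $f$ has $p-1$ independent algebraic first integrals, then it has the confinement property, and Theorem~\ref{main}(a) holds with $\varphi=1$.
\end{corollary}

\begin{proof}
The integrals may be taken rational \cite[\S2.2]{LG}. The pair $A=B=1$ of type I is autonomous and has $\ell\le1$. Since $\trdeg(K/K_0)\le1$, the mapping is not a Riccati extension.
\end{proof}

For the usual forms of Lax matrix, the defect can be checked by inspection.

\begin{corollary}\label{crit}
Let $\Gamma=\mathbb P^1$. Suppose that a generic $x$ is determined, up to finitely many choices, by its first integrals and by $A(x,\cdot)$ modulo conjugation by constant matrices. Suppose also that one of the following holds for generic $x$.
\begin{itemize}
\item[(I)] The pair is of type I and $A$ is polynomial in $\lambda$. Its leading coefficient, and its value at each finite point of $S$, have distinct eigenvalues.
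\item[(II)] The pair is of type II and $A=\sum_jA_j/(\lambda-s_j)$. No $A_j$ is an integer multiple of the identity. No residue, including the one at infinity, has two eigenvalues differing by a nonzero integer.
\item[(III)] We have $\tau\lambda=q\lambda$, $A$ is polynomial, and distinct zeros of $\det A$ lie in distinct orbits. The matrix $A(0)$ and the leading coefficient are invertible, and neither has two eigenvalues with ratio $q^j$, $j\neq0$.
\end{itemize}
Then $\ell=0$, and Theorem~\ref{main} applies.
\end{corollary}

\begin{proof}
We divide the equivalence class of a generic $x$ into countably many parts. We show that two points in the same part are related by a gauge transformation without poles, that is, by a constant one. Each part is then finite.

In case (I), a gauge transformation from $A(x)$ to $A(x')$ is diagonal in formal eigenbases at each point of $S$. Divide the class according to the orders of the diagonal entries. The quotient of two transformations with the same orders has no poles.

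In case (II), the poles $s_j$ are gauge invariants, and so are the eigenvalues of the residues modulo $\Z$. Divide the class according to these eigenvalues. A gauge transformation within one part is regular at ordinary points. Its order at a singular point is an integer that is a difference of two eigenvalues, so it is zero.

In case (III), the zeros of $\det A$ and the eigenvalues at $0$ and $\infty$ are gauge invariants modulo $q^\Z$. Divide the class according to their values. Within one part, the relation $G\circ\tau=A(x')GA(x)^{-1}$ propagates the regularity of $G$ inwards from both ends of each orbit. This reaches every point, since the orbit contains at most one zero. If $G$ has order $j$ at $0$ or $\infty$, then $q^{\pm j}$ is a ratio of two eigenvalues, so $j=0$.
\end{proof}

This covers refactorisation mappings, Schlesinger transformations and $q$-Schlesinger transformations of every size under the stated conditions. It equally covers their restrictions to any invariant subvariety on which the conditions hold generically, even if the linear problem is reducible there. In case (I) the full confinement property follows, whatever the number of first integrals.

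In the other direction, singularity analysis can exclude Lax pairs of all sizes at once.

\begin{corollary}\label{nolax}
Let $X=\C^p$. If $f$ has an unconfined hypersurface whose orbit contains hypersurfaces of unbounded degree, then $f$ has no Lax pair of defect zero.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(b), it suffices to show that the orbit of a fixed hypersurface $D$ has bounded degree. Let a nonzero parameter $\varphi$ vanish on $D$. Each hypersurface in the orbit lies in the zero set of some $\sigma^n\varphi$.

Now $\varphi$ is a root of a monic polynomial whose coefficients are rational functions of the local data $\rho$. By \eqref{clock}, $\sigma^{ej}\varphi$ is a root of the polynomial obtained by translating $\rho$ by constants. Its coefficients are rational functions of bounded degree on a fixed finite cover of $X$, so $\sigma^{ej}\varphi$ has bounded degree. The same applies to $\sigma^i\varphi$ for $0\le i<e$.
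\end{proof}

As an example, for any $p\ge2$ consider
\begin{equation}\label{ex3}
x_{n+p}+x_n=x_{n+p-1}^2+\frac1{x_{n+p-1}},
\end{equation}
acting on $(x_0,\dots,x_{p-1})$. The mapping is singular only on $D=\{x_{p-1}=0\}$, and its inverse only on $D'=\{x_{p-2}=0\}$. Along $D$, the function $x_{p-1+j}$ has a pole of order $2^{j-1}$ for every $j\ge1$. So no forward iterate is regular along $D$.

As $x_{p-1}\to\infty$ with the other coordinates fixed, $x_{p-1+j}$ grows like $x_{p-1}^{2^j}$. This also holds on $D'$, so the forward orbit of $D'$ never reaches $D$. All the preimages $D_j=f^{-j}(D)$ are therefore regular, and $D$ is unconfined.

The iterate $f^j$ is singular only along $D_0,\dots,D_{j-1}$, where $x_{p-1+j}$ has poles. Hence the zero divisor of $x_{p-1+j}$ is exactly $D_j$, and $\deg D_j\ge2^j$. By Corollary~\ref{nolax}, equation \eqref{ex3} has no Lax pair of defect zero, of any of the three types.

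Finally, the examples of Section 2.1 show that the restrictions in Theorem~\ref{main} cannot be dropped. The mapping \eqref{ex1} has $\ell=0$ and an unconfined fixed singularity. The mapping \eqref{ex2} has $\ell\le1$, and its unconfined singularity $y=0$ has preimages of unbounded degree. By the proof of Corollary~\ref{nolax}, this singularity is movable. Thus the Riccati exception does occur.

\section{Conclusions}

We have replaced the algebraic first integrals in the theorem of Lafortune and Goriely by the data conserved by a Lax pair. The main result can be summarised as follows.

\medskip
\noindent\textbf{Theorem.} \emph{If the first integrals and the gauge class of a Lax matrix determine a generic point up to countably many choices, then a birational mapping has no unconfined movable singularity. The same is true if they determine it up to countably many curves, unless the mapping is a Riccati extension.}
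\medskip

For Lax pairs that are rational on a spectral curve, in the sense of Section 2.2, this gives a precise form and a proof of the expectation that integrability by spectral methods requires singularity confinement.

Several questions remain. The bound $N$ comes from a Noetherian argument and is not effective. The space of initial conditions need not be complete, and we have not determined when it can be chosen projective. Lax pairs for partial difference equations fall outside the method, because their phase space has infinite dimension.

\end{document}
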